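\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pre}[1]{\lVert #1\rVert_{\mathrm{pre}}}

\title{Near-Linear Time Algorithm for $n$-fold ILPs\\ via Price Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-fold ILP consists of $n$ small integer programs, each with $s$ rows and $t$ variables, that are linked by $r$ further rows. Jansen, Lassota, and Rohwedder proved that it can be solved in time $(rs\Delta)^{\cO(r^2s+s^2)}L^2\cdot nt\log^{\cO(1)}(nt)$, where $\Delta$ bounds the matrix entries and $L$ is the encoding length of the largest input number. We give a short proof that needs no augmenting steps, no initial solution, and no dynamic data structure. We put prices on the linking rows and search for good prices by brute force on finer and finer grids. By Brouwer's theorem, the number of grid points needed at each scale depends only on $r$, $s$, and $\Delta$. The outcome predicts the partial sums of an optimal solution so well that one dynamic program finishes the job. The running time is $(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt))$, also when variables are unbounded.
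\end{abstract}

\section{Introduction}
Integer programs often fall into many small independent parts once a few rows are deleted. The standard model for this situation is the \emph{$n$-fold ILP}
\begin{equation}\label{ilp}
\max\{c^Tx \mid \cA x=b,\ \ell\le x\le u,\ x\in\Z^{nt}\},\qquad
\cA=\begin{pmatrix}
A_1&A_2&\cdots&A_n\\
B_1&0&\cdots&0\\
0&B_2&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&B_n
\end{pmatrix}.
\end{equation}
Here $A_i\in\Z^{r\times t}$ and $B_i\in\Z^{s\times t}$ have entries of absolute value at most $\Delta$. The vectors $b,c,\ell,u$ are integral, except that bounds may be infinite, and all finite entries have absolute value at most $2^L$.

Jansen, Lassota, and Rohwedder~\cite{JLR} were the first to solve \eqref{ilp} in time near-linear in $nt$. They obtain the bounds
\begin{equation}\label{jlr}
(rs\Delta)^{\cO(r^2s+s^2)}L^2\cdot nt\log^6(nt)
\qquad\text{and}\qquad
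(rs\Delta)^{\cO(r^2s+s^2)}L\cdot nt\log^4(nt)+\mathrm{LP},
\end{equation}
where $\mathrm{LP}$ is the time for solving the linear relaxation. Their algorithm improves a feasible solution by many small steps. Most of the effort goes into making each step cheap, by means of splitters and search trees that are updated along the way. We show that these steps can be avoided altogether.

\paragraph*{Summary of Results}
\begin{itemize}
\item We solve \eqref{ilp} deterministically in time $(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt))$, with finite or infinite bounds (Corollary~\ref{cor:main}). This implies both bounds in \eqref{jlr}.
\item We import two results on integer programming, Theorems~\ref{thm:graver} and~\ref{thm:ew}. Both are also used in~\cite{JLR}. The second can be dropped if one only wants the first bound in \eqref{jlr}.
\end{itemize}

\paragraph*{Outline of New Techniques}
Call a number constant if it depends only on $r$, $s$, and $\Delta$. Suppose we knew the partial sums $A_1x^{(1)}+\dots+A_ix^{(i)}$ of some optimal solution up to a constant error, where $x^{(i)}$ is the $i$-th group of $t$ variables. Then a dynamic program over $i=1,\dots,n$ would find an optimal solution in linear time.

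To predict these sums, we drop the $r$ linking rows and charge a price $p\in\R^r$ for using them. The problem then splits into $n$ small ones. In a grid of prices, we look for a cube such that some average of the solutions at its corners satisfies the linking rows. The main observation is that, when the mesh is halved, such a cube reappears within a constant number of grid steps (Lemma~\ref{lem:refine}). So we can find it by trying all candidates. Once the mesh is small, the partial sums of this average are the prediction we need (Lemma~\ref{lem:prox}).

\paragraph*{Related Work}
De Loera et al.~\cite{DHOW} solved $n$-fold ILPs with fixed blocks in polynomial time by augmentation. Hemmecke, Onn, and Romanchuk~\cite{HOR} made the dependence on $n$ cubic, using a dynamic program over partial sums. The exponential dependence on $t$ was removed in~\cite{EHK,KLO}.

After~\cite{JLR}, Eisenbrand et al.~\cite{ATIP} gave another near-linear augmentation algorithm, with the larger exponent $\cO(r^2s+rs^2)$. Hunkenschr\"oder et al.~\cite{HKLV} reached $\cO(nt\log(nt)L)$ for fixed parameters and finite bounds, without specifying the parameter dependence. They refine the scale of one variable at a time and restore optimality through a dynamic data structure. Both papers also treat separable convex objectives, which we do not.

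Closest to our approach is that of Cslovjecsek et al.~\cite{CEHRW}; see also Knop et al.~\cite{KKLMO}. The plan of relaxing the linking rows, proving proximity, and running one dynamic program is taken from~\cite{CEHRW}. Their algorithm is strongly polynomial and takes time $2^{\cO(rs^2)}(rs\Delta)^{\cO(r^2s+s^2)}(nt)^{1+o(1)}$. Their proximity theorem requires an optimal vertex of a strengthened relaxation, which they compute by parametric search combined with Megiddo's multidimensional search. We only ask for proximity of partial sums. For this, neither a vertex nor an exact optimum is needed, and a grid search suffices.

Several of our tools are classical. Approximating equilibrium prices on a grid goes back to Scarf~\cite{Scarf}, and restarting on a finer grid to Merrill~\cite{Merrill}. The estimate that ends the proof of Lemma~\ref{lem:refine} is in the style of Cook et al.~\cite{CGST}. Lemma~\ref{lem:blend} uses the rounding argument of B\'ar\'any and Grinberg~\cite{BG}. Lemma~\ref{lem:sens} is the sensitivity theorem of~\cite{JLR}, which we prove again along the same lines. The idea of bounding the norm of an optimal solution in Section~\ref{sec:bounds} is also from~\cite{JLR}.

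\paragraph*{Structure of the Document}
Section~\ref{sec:prelim} fixes the notation and states the two imported theorems. Section~\ref{sec:prices} describes the search for prices. Section~\ref{sec:alg} turns its output into an optimal solution when all bounds are finite, and Section~\ref{sec:bounds} removes this assumption.

\section{Preliminaries}\label{sec:prelim}
We assume $r,s\ge1$ and $\Delta,nt\ge2$. Running times count arithmetic operations. Until Section~\ref{sec:bounds}, all variable bounds are finite unless stated otherwise.

The groups $x^{(1)},\dots,x^{(n)}\in\R^t$ of a vector $x$ are its \emph{bricks}. Write $A=(A_1\ \cdots\ A_n)$, split $b$ into $b_0\in\Z^r$ and $b_1,\dots,b_n\in\Z^s$, and let
\[
X=\{x\in\Z^{nt}\mid \ell\le x\le u,\ B_ix^{(i)}=b_i\text{ for all }i\}.
\]
Then \eqref{ilp} asks to maximize $c^Tx$ over all $x\in X$ with $Ax=b_0$. We use the constants
\[
\kappa=(2s\Delta+1)^s,\qquad D=r\Delta\kappa,\qquad k=\kappa(2D+1)^r=(rs\Delta)^{\cO(rs)}.
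\]
A sum of vectors is \emph{conformal} if no cancellation occurs in any coordinate. Every subsum then lies coordinatewise between $0$ and the full sum. The known bounds on Graver bases can be stated as follows.

\begin{theorem}[\cite{EHK}]\label{thm:graver}
Let $M$ be an integer matrix with entries of absolute value at most $\Delta$. Every integer vector in the kernel of $M$ is a conformal sum of integer kernel vectors of $\ell_1$-norm at most
\begin{enumerate}
\item[(a)] $(2m\Delta+1)^m$, if $M$ has $m$ rows;
\item[(b)] $k$, if $M$ is an $n$-fold matrix with parameters $r$ and $s$, for any $n$ and $t$.
\end{enumerate}
\end{theorem}

Problems on a single brick are solved by the next theorem.

\begin{theorem}[\cite{EW}, in the form quoted in~\cite{CEHRW}]\label{thm:ew}
An ILP with $m$ equations, $t$ variables with finite lower and upper bounds, and matrix entries of absolute value at most $\Delta$ can be solved in time $(m\Delta)^{\cO(m^2)}\cdot t$.
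\end{theorem}

\begin{definition}
A \emph{move} is a vector $g\in\Z^{nt}$ that vanishes outside one brick $i$ and satisfies $B_ig^{(i)}=0$ and $\norm g_1\le\kappa$.
\end{definition}

Every move has $\norm{Ag}_2\le\norm{Ag}_1\le D$. Applying Theorem~\ref{thm:graver}(a) to each $B_i$ gives the following exchange property:
\begin{equation}\label{exchange}
\begin{gathered}
\text{for $x,y\in X$, the difference $y-x$ is a sum of moves,}\\
\text{and adding any subsum to $x$ gives an element of $X$.}
\end{gathered}
\end{equation}

\section{Efficient Computation of Prices}\label{sec:prices}
For a \emph{price} $p\in\R^r$ let $c_p=c-A^Tp$. The \emph{response} $x(p)$ is a maximizer of $c_p^Tx$ over $X$, with ties broken by any fixed rule. The bricks of $X$ are independent, so Theorem~\ref{thm:ew} computes the response to a rational price in time $(s\Delta)^{\cO(s^2)}nt$. It also detects whether $X$ is empty, and we assume from now on that it is not.

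\begin{definition}
A \emph{$\delta$-cube} is a set $a+[0,\delta]^r$ with $a\in\delta\Z^r$. It is \emph{balanced} if $b_0$ lies in the convex hull of the vectors $Ax(q)$, where $q$ ranges over its corners. A vector $x\in X$ is \emph{$\varepsilon$-stable at $p$} if $c_p^Tg\le\varepsilon$ for every move $g$ with $x+g\in X$.
\end{definition}

Since $c_p^Tg=c_q^Tg+(q-p)^TAg$, a response is stable at nearby prices:
\begin{equation}\label{stable}
\text{if $\norm{p-q}_\infty\le\delta$, then $x(q)$ is $D\delta$-stable at $p$.}
\end{equation}

\begin{lemma}\label{lem:refine}
Let $K=4rD^r$. Suppose that $b_0$ is a convex combination of vectors $Ay$, where each $y\in X$ is $2D\delta$-stable at $p$. Then the box $p+[-K\delta,K\delta]^r$ contains a balanced $\delta$-cube.
\end{lemma}
\begin{proof}
Put $F(q)=Ax(q)-b_0$ for $q\in\delta\Z^r$, and extend $F$ multilinearly to each $\delta$-cube. Then $F$ is continuous on $\R^r$, and its values on a cube are convex combinations of its values at the corners. So a cube that contains a zero of $F$ is balanced. It suffices to find a zero in the Euclidean ball of radius $(K-1)\delta$ around $p$.

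Suppose there is none. By Brouwer's theorem, the map $q\mapsto p+(K-1)\delta\,F(q)/\norm{F(q)}_2$ has a fixed point $q$ in this ball. Then $w=q-p$ has length $(K-1)\delta$ and is a positive multiple of $F(q)$.

By \eqref{stable} and the hypothesis, $F(q)$ is a convex combination of vectors $A(x-y)$, where $x$ is $D\delta$-stable at $q$ and $y$ is $2D\delta$-stable at $p$. Split each $x-y$ into moves by \eqref{exchange}. Every such move $g$ has $y+g\in X$ and $x-g\in X$, and therefore
\[
w^TAg=c_p^Tg+c_q^T(-g)\le 2D\delta+D\delta .
\]
Thus $w$ is a nonnegative combination of integer vectors $v$ with $\norm v_2\le D$ and $w^Tv\le3D\delta$. By Carath\'eodory's theorem, $w=\sum_j\beta_jv_j$ with $\beta_j\ge0$ and at most $r$ linearly independent vectors $v_j$ of this kind. Extend them by unit vectors to a basis of $\R^r$. Its determinant is a nonzero integer, so Cramer's rule and Hadamard's inequality give $\beta_j\le D^{r-1}\norm w_2$. Hence
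\[
\norm w_2^2=\sum\nolimits_j\beta_j\,w^Tv_j\le 3rD^r\delta\,\norm w_2 .
\]
This contradicts $\norm w_2=(K-1)\delta>3rD^r\delta$.
\end{proof}

We apply the lemma repeatedly until the following object is found.

\begin{definition}
The \emph{regret} of $x\in X$ at $p$ is $\rho_p(x)=c_p^Tx(p)-c_p^Tx\ge0$. A \emph{guide} is a convex combination $\bar x=\sum_{j=1}^m\mu_jx^j$ of $m\le r+1$ vectors $x^j\in X$, with all $\mu_j>0$, such that $A\bar x=b_0$ and $\sum_j\rho_p(x^j)<1$ for some price $p$.
\end{definition}

\begin{theorem}\label{thm:guide}
In time $(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt))$ one can compute a guide or conclude that \eqref{ilp} is infeasible.
\end{theorem}
\begin{proof}
Let $R=r\Delta nt\,2^{L+1}$, so that $\norm{A(x-y)}_1\le R$ for all $x,y\in X$. Start with $p=0$ and $\delta=2^L$, and repeat the following round.
\begin{enumerate}
\item Try all $\delta$-cubes in $p+[-K\delta,K\delta]^r$. If none is balanced, report infeasibility.
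\item Choose a balanced one and replace $p$ by one of its corners.
\item If $(r+1)R\delta<1$, stop. Otherwise halve $\delta$.
\end{enumerate}
If \eqref{ilp} is feasible, then Lemma~\ref{lem:refine} shows that step 1 always succeeds. In the first round, its hypothesis holds with any feasible solution $y$, because every move has $c^Tg\le\kappa2^L\le D\delta$. In later rounds, $p$ is a corner of a balanced $2\delta$-cube, so the hypothesis holds by \eqref{stable}.

Every corner $q$ of the last cube satisfies
\[
\rho_p(x(q))\le(c_p-c_q)^T\bigl(x(p)-x(q)\bigr)=(q-p)^TA\bigl(x(p)-x(q)\bigr)\le R\delta<\frac1{r+1}.
\]
By Carath\'eodory's theorem, at most $r+1$ of the corners suffice to express $b_0$. Their responses form a guide.

There are $\cO(L+\log(r\Delta nt))$ rounds. Each computes at most $(2K+1)^r=(rs\Delta)^{\cO(r^2s)}$ responses. To test a cube and find the weights $\mu_j$, we solve one linear system for each affinely independent subset of its $2^r$ vectors $Ax(q)$. This takes time $2^{\cO(r^2)}$. All prices are dyadic with $\cO(L+\log(Knt))$ bits, so the numbers stay short.
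\end{proof}

\section{The Dynamic Programming Algorithm}\label{sec:alg}
Let $S_ix=A_1x^{(1)}+\dots+A_ix^{(i)}$ and $\pre x=\max_i\norm{S_ix}_1$. We show that a guide is close to an optimal solution in this seminorm. To do so, we round the guide and then repair the small error in the linking rows. Both steps occur only in the analysis.

\begin{lemma}\label{lem:blend}
For $x,y\in X$ and $\theta\in[0,1]$ there is $z\in X$ with $\pre{z-(1-\theta)x-\theta y}\le rD$ and $\rho_p(z)\le\rho_p(x)+\rho_p(y)$ for every $p$.
\end{lemma}
\begin{proof}
Write $y-x=\sum_jg_j$ as in \eqref{exchange}, with the moves sorted by brick, and give each move the coefficient $\xi_j=\theta$. While more than $r$ coefficients are fractional, take the first $r+1$ of them. Their vectors $Ag_j$ are linearly dependent. So we can vary these coefficients within $[0,1]$, keeping $\sum_j\xi_jAg_j$ fixed, until one of them becomes integral. At the end, round the remaining fractional coefficients down.

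By \eqref{exchange}, both $z=x+\sum_j\xi_jg_j$ and $x+y-z$ belong to $X$. Their regrets are nonnegative and add up to $\rho_p(x)+\rho_p(y)$, which gives the second claim.

The moves in the first $i$ bricks form an initial segment $I$ of the list, and
\[
S_i\bigl(z-(1-\theta)x-\theta y\bigr)=\sum\nolimits_{j\in I}(\xi_j-\theta)Ag_j .
\]
The sum on the right starts at zero. While $I$ has more than $r$ fractional coefficients, each step takes place inside $I$ and leaves the sum unchanged. Afterwards at most $r$ coefficients in $I$ change, each by at most $1$ in total. So the final sum has $\ell_1$-norm at most $rD$.
\end{proof}

Call an integer vector $z$ with $\ell\le z\le u$ \emph{efficient} if it is optimal for \eqref{ilp} when $b$ is replaced by $\cA z$. The next lemma also holds for infinite bounds.

\begin{lemma}\label{lem:sens}
If $z$ is efficient and \eqref{ilp} is feasible, then \eqref{ilp} has an optimal solution $x^*$ with $\norm{x^*-z}_1\le k\norm{b-\cA z}_1$.
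\end{lemma}
\begin{proof}
Let $x$ be feasible. The vector $(x-z,\ \cA z-b)$ lies in the kernel of $(\cA\ \ I)$. After reordering columns and padding with zero columns, this is an $n$-fold matrix with the same $r$, $s$, and $\Delta$. By Theorem~\ref{thm:graver}(b), the vector is a conformal sum of integer kernel vectors $(g,e)$ of $\ell_1$-norm at most $k$. At most $\norm{b-\cA z}_1$ of them have $e\ne0$.

Let $h$ be the sum of the vectors $g$ with $e=0$. Then $\cA h=0$, and both $z+h$ and $x-h$ respect the bounds. Since $z$ is efficient, $c^Th\le0$. So $x-h$ is feasible, at least as good as $x$, and within $\ell_1$-distance $k\norm{b-\cA z}_1$ of $z$. There are finitely many feasible points within this distance, and the best of them is optimal.
\end{proof}

\begin{lemma}\label{lem:prox}
If $\bar x$ is a guide and \eqref{ilp} is feasible, then some optimal solution $x^*$ satisfies
\[
\pre{x^*-\bar x}\le W:=r^2D(1+r\Delta k)=(rs\Delta)^{\cO(rs)}.
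\]
\end{lemma}
\begin{proof}
Put $z^1=x^1$. For $j=2,\dots,m$, obtain $z^j$ by applying Lemma~\ref{lem:blend} to $z^{j-1}$ and $x^j$ with $\theta=\mu_j/(\mu_1+\dots+\mu_j)$. By induction, $z^j$ is within distance $(j-1)rD$ of the $\mu$-weighted average of $x^1,\dots,x^j$. Its regret is at most the sum of their regrets. Hence $z=z^m\in X$ satisfies
\[
\pre{z-\bar x}\le r^2D\qquad\text{and}\qquad\rho_p(z)<1 .
\]
Every $y\in X$ with $Ay=Az$ has $c^T(y-z)=c_p^T(y-z)\le\rho_p(z)<1$. The left side is an integer, so $z$ is efficient. Moreover, $\norm{b-\cA z}_1=\norm{S_n(\bar x-z)}_1\le r^2D$. Lemma~\ref{lem:sens} gives an optimal $x^*$ with $\pre{x^*-z}\le r\Delta\norm{x^*-z}_1\le r\Delta k\cdot r^2D$, and the triangle inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:finite}
An $n$-fold ILP with finite bounds can be solved in time
\[
(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt)).
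\]
\end{theorem}
\begin{proof}
Compute a guide $\bar x$ by Theorem~\ref{thm:guide}, and build a graph with layers $0,\dots,n$. Layer $0$ is $\{0\}$ and layer $n$ is $\{b_0\}$. For $0<i<n$, layer $i$ consists of all $v\in\Z^r$ with $\norm{v-S_i\bar x}_1\le W$. Join $v$ in layer $i-1$ to $v'$ in layer $i$ if
\[
\max\{(c^{(i)})^Ty\mid A_iy=v'-v,\ B_iy=b_i,\ \ell^{(i)}\le y\le u^{(i)},\ y\in\Z^t\}
\]
is feasible, and let its optimum be the weight of the arc.

Every path from layer $0$ to layer $n$ yields a feasible solution of \eqref{ilp} whose value is the weight of the path. If \eqref{ilp} is feasible, the partial sums of the solution $x^*$ from Lemma~\ref{lem:prox} form a path of weight at least $c^Tx^*$. So a longest path yields an optimal solution, and if there is no path, then \eqref{ilp} is infeasible.

The graph has at most $n(2W+1)^{2r}=(rs\Delta)^{\cO(r^2s)}n$ candidate arcs. By Theorem~\ref{thm:ew}, each takes time $((r+s)\Delta)^{\cO((r+s)^2)}t\le(rs\Delta)^{\cO(r^2s+s^2)}t$. A longest path is found in one pass over the layers.
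\end{proof}

\paragraph*{Doing without Theorem~\ref{thm:ew}}
Our algorithm can also solve its own subproblems. An ILP with $m$ rows and $t$ variables is a $t$-fold ILP with $r=m$, $s=0$, and bricks of length one. The proofs above apply to it with $\kappa=1$ and $k=(2m\Delta+1)^m$, using part (a) of Theorem~\ref{thm:graver} in place of part (b). All problems on a single brick are then trivial, and the running time is $(m\Delta)^{\cO(m^2)}t\,(L+\log t)$. Substituting this for Theorem~\ref{thm:ew} gives the time $(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt))^2$, which is still within the first bound of \eqref{jlr}.

\section{Bounding the $\ell_1$-norm of a Solution}\label{sec:bounds}
We now allow infinite bounds. A \emph{ray} is a vector $h\in\Z^{nt}$ with $\cA h=0$ such that $h_j\ge0$ whenever $\ell_j$ is finite and $h_j\le0$ whenever $u_j$ is finite. It is \emph{improving} if $c^Th>0$.

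\begin{lemma}\label{lem:norm}
Suppose there is no improving ray. Then for every feasible $x$ there is a feasible $x^*$ with $c^Tx^*\ge c^Tx$ and $\norm{x^*}_1\le U:=3k(r+s)\Delta nt\,2^L$.
\end{lemma}
\begin{proof}
For each variable with two finite bounds, replace both bounds by its value in $x$. Let $z_j$ be the finite bound of variable $j$ in this restricted program, or $0$ if it has none. Any integer $y$ within the new bounds with $\cA y=\cA z$ differs from $z$ by the ray $y-z$. So $z$ is efficient for the restricted program. By Lemma~\ref{lem:sens}, that program has an optimal solution $x^*$ with
\[
\norm{x^*}_1\le\norm z_1+k\bigl(\norm b_1+\norm{\cA z}_1\bigr)\le U .
\]
Here we used $\norm z_1\le nt\,2^L$, $\norm b_1\le(r+s)n\,2^L$, and $\norm{\cA z}_1\le(r+s)\Delta\norm z_1$.
\end{proof}

\begin{corollary}\label{cor:main}
In time $(rs\Delta)^{\cO(r^2s+s^2)}\cdot nt\,(L+\log(nt))$ one can find an optimal solution of any $n$-fold ILP, or decide that it is infeasible or unbounded.
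\end{corollary}
\begin{proof}
By Theorem~\ref{thm:graver}(b), if there is an improving ray, then there is one of $\ell_1$-norm at most $k$. We test this by Theorem~\ref{thm:finite}, with right-hand side $0$, finite bounds replaced by $0$, and infinite bounds replaced by $\pm k$.

If there is no improving ray, we replace the infinite bounds of \eqref{ilp} by $\pm U$ and apply Theorem~\ref{thm:finite} again. This is correct by Lemma~\ref{lem:norm}. If there is one, then \eqref{ilp} is infeasible or unbounded, and the same procedure with $c=0$ tells which. The new bounds have $\cO(L+\log(nt)+rs\log(rs\Delta))$ bits, so the running time is as claimed.
\end{proof}

\end{document}
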